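\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title[On the Spectra of Lee Balls]{On the Spectra of Lee Balls: A Fisher Inequality and Minimal Trigonometric Cubature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Huang and Luo recently proved the Golomb--Welch conjecture on tilings of $\Z^n$ by Lee balls. Its Fourier counterpart asks whether a Lee ball can have an orthogonal basis of exponentials. Equivalently, it asks whether a cubature formula of even trigonometric degree can attain the classical lower bound on the number of nodes.

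We give a negative answer for every radius $r\ge3$ and every dimension $3\le n<r(r+2)/2$, and we prove the analogous statement for odd degrees. The nodes and weights are arbitrary. In particular, the classical bound is never attained in degree at least $6$ when $3\le n\le7$. For positive weights, we improve the bound by a constant factor when $2n\sim\gamma r^2$ with $0<\gamma<1$. The main tool is a Fisher inequality for noncommuting projections. The problem remains open in larger dimensions.
\end{abstract}
\maketitle

\section{Introduction}

A lattice tiling can be described in two ways. The translates of the tile by the lattice partition the space, and the exponentials indexed by the dual lattice form an orthogonal basis on the tile. Dropping the lattice condition from the first description gives general translational tilings. Dropping it from the second gives \emph{spectral sets}.

Fuglede \cite{Fug} conjectured that the two generalizations describe the same sets. Tao \cite{Tao} found spectral sets that do not tile, starting from finite examples. On the other hand, Lev and Matolcsi \cite{LM} proved the conjecture for convex bodies in $\mathbb R^n$. Their theorem does not cover finite subsets of $\Z^n$, so for a discrete ball the two questions must be treated separately.

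\subsection{Golomb--Welch Conjecture}
Write $|v|=\sum_i|v_i|$ for $v\in\Z^n$, and let $\epsilon_1,\dots,\epsilon_n$ be the standard basis. The \emph{Lee ball} of radius $r$ is
\[
B^n(r)=\{v\in\Z^n:|v|\le r\}.
\]
Golomb and Welch \cite{GW} showed that it tiles $\Z^n$ when $n\le2$ or $r=1$, and conjectured that it does so in no other case with $r\ge1$. See \cite{HK} for the history. Xiao and Zhou \cite{XZ} studied lattice tilings through symmetric polynomials and group-ring equations. Chen, Huang and Luo then settled both the lattice case and the general case.

\begin{thm}[\cite{CHL1,CHL2}]\label{thm:CHL}
For $n\ge3$ and $r\ge2$, the ball $B^n(r)$ does not tile $\Z^n$ by translations.
\end{thm}

They deduce that $B^n(r)$ has no orthogonal basis of exponentials indexed by a \emph{subgroup} of $\T^n=(\mathbb R/\Z)^n$. They also point out that this deduction does not apply to arbitrary spectra.

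\subsection{Spectra of Lee Balls and Trigonometric Cubature}
Put $\chi_v(\theta)=e^{2\pi i\,v\cdot\theta}$. A \emph{cubature formula of trigonometric degree $t$} consists of a finite set $X\subset\T^n$ of nodes and weights $\omega_\theta\in\C$ such that
\[
\sum_{\theta\in X}\omega_\theta\chi_v(\theta)=
\begin{cases}1,&v=0,\\0,&0<|v|\le t.\end{cases}
\]
Define
\[
A^n(2r)=B^n(r),\qquad A^n(2r+1)=B^n(r)\cup(B^n(r)+\epsilon_1).
\]
The classical lower bound is $|X|\ge|A^n(t)|$; see Cools and Sloan \cite{CS} and Lemma~\ref{lem:tight} below. We call a formula \emph{tight} if equality holds.

The node sets of tight formulas of degree $2r$ are exactly the spectra of $B^n(r)$. Tight formulas of odd degree are the Fourier counterparts of diameter perfect Lee codes \cite{Etz}.

Tight formulas exist when $n\le2$ or $t\le3$ \cite{CS}. They also exist for $t=5$ and $n\in\{3,11\}$, as the duals of the linear diameter perfect codes of distance six \cite{Etz,ZG}.

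\begin{question}\label{q}
Is there a tight formula for any other pair $(n,t)$?
\end{question}

\subsection{Our Contribution}
Throughout the paper,
\[
r=\lfloor t/2\rfloor,\qquad k=r+1,\qquad
N=\begin{cases}2n+1,&t\text{ even},\\2n,&t\text{ odd}.\end{cases}
\]
Our main result answers Question~\ref{q} for all $t\ge6$ in all dimensions up to about $t^2/8$.

\begin{thm}\label{thm:main}
Let $n\ge3$ and $t\ge6$. If there is a tight cubature formula of trigonometric degree $t$ on $\T^n$, then $N\ge k^2$.
\end{thm}

\begin{cor}
\begin{enumerate}
\item[(a)] If $r\ge3$ and $3\le n<r(r+2)/2$, then $B^n(r)$ is not a spectral set.
\item[(b)] If $3\le n\le7$, then no formula of degree $t\ge6$ on $\T^n$ is tight.
\end{enumerate}
\end{cor}

Together with Theorem~\ref{thm:CHL}, part (a) confirms Fuglede's equivalence for these Lee balls. Our second result measures how far the classical bound is from being attained.

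\begin{thm}\label{thm:gap}
Let $t\ge6$ and $3k<N<k^2$, and put
\[
\Psi=N(k^2+k-N)-k(k-1)(k+2).
\]
Then $\Psi>0$, and every formula of degree $t$ on $\T^n$ with positive weights satisfies
\[
\frac{|X|}{|A^n(t)|}\ge1+\frac{(N-3k)^2\,\Psi}{9N^2k^3(k+1)}.
\]
If $k\to\infty$ and $N/k^2\to\gamma\in(0,1)$, the right-hand side tends to $1+\gamma(1-\gamma)/9$.
\end{thm}

The closest earlier argument is due to Zhang and Zhou \cite{ZZ}. At a boundary point of a tile, the nearby tiles form the blocks of a linear space on the coordinate directions. They bound the number of blocks by the rank of an incidence matrix, as in Fisher's inequality. The matrices $K_y$ below have the same form as theirs.

A spectrum provides no such local incidence structure. Blocks are replaced by rank-one projections that need not commute, and the number of blocks through a point is replaced by an operator whose eigenvalues need not be integers. We show that a rank inequality survives when all boundary points are treated at once.

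Part of the even-degree range can also be obtained from earlier work. A spectral set tiles weakly in the sense of \cite{LM}, and the four-orbit inequality in \cite[Section~3]{CHL2} applies to weak tilings. This covers $r\ge4$ and $r+3\le n\le r(r+1)/2+2$. Our proof does not use these results.

We do not settle Question~\ref{q} completely: the range $N\ge k^2$ and the degrees $4$ and $5$ are left open.

\subsection{Organization of the paper}
Section~\ref{sec:pre} puts even and odd degrees in a common form. Section~\ref{sec:fisher} proves the Fisher inequality. Section~\ref{sec:large} treats $N>3k$ and proves Theorem~\ref{thm:gap}. Section~\ref{sec:small} treats $N\le3k$ and completes the proof of Theorem~\ref{thm:main}.

\section{Notations and Preliminaries}\label{sec:pre}

From now on, $n\ge3$ and $r\ge3$.

\subsection{Words and Directions}
If $t$ is odd, let $G=\Z^n$ and $\mathcal D=\{\pm\epsilon_i\}$. If $t$ is even, let $G=\Z^n\times\Z_2$ and $\mathcal D=\{\pm\epsilon_i\}\cup\{*\}$, where $*$ generates $\Z_2$. Note that $-*=*$. In both cases there are $N$ \emph{directions} in $\mathcal D$.

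The \emph{weight} $|w|$ of $w\in G$ is its word length with respect to $\mathcal D$. Its parity is additive. Put
\[
\supp w=\{e\in\mathcal D:|w-e|=|w|-1\},\qquad S_j=\{w\in G:|w|=j\},\qquad s_j=|S_j|,
\]
and let $P=S_r\cup S_{r-2}\cup\cdots$. For even $t$, projection to $\Z^n$ maps $P$ bijectively onto $A^n(t)$. For odd $t$, the set $A^n(t)$ is the disjoint union of $P$ and $P+\epsilon_1$.

For $y\in S_r$, put $V(y)=\mathcal D\setminus\supp y$. Let $m=m(y)$ be the number of zeros among the first $n$ coordinates of $y$. Let $h=h(y)$ be $1$ if $*\in V(y)$, and $0$ otherwise. The $2m$ directions $\pm\epsilon_i$ with $y_i=0$ are called \emph{paired}. The other $n-m+h$ elements of $V(y)$ are \emph{unpaired}. Thus
\[
|V(y)|=n+m+h\ge N-r.
\]

Let $\sigma_j$ be the number of vectors of weight $j$ in $\Z^n$. For $j\ge1$, the number of these with exactly $i$ nonzero coordinates is
\[
a_i(j)=2^i\binom ni\binom{j-1}{i-1}.
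\]
We have $s_j=\sigma_j$ for odd $t$ and $s_j=\sigma_j+\sigma_{j-1}$ for even $t$. Differentiating $\sum_j\sigma_jq^j=(1+q)^n/(1-q)^n$, and its product with $1+q$, gives for $j\ge1$
\begin{align}
(j+1)\sigma_{j+1}&=2n\sigma_j+(j-1)\sigma_{j-1},\label{eq:sigma}\\
(j+1)s_{j+1}&=Ns_j+\bigl(j-1-(N-2n)\bigr)s_{j-1}.\label{eq:s}
\end{align}

\begin{lem}\label{lem:count}
We have $\sum_{y\in S_r}|V(y)|\ge ks_k-rs_r$.
\end{lem}
\begin{proof}
The bijection $(y,e)\mapsto(e-y,e)$ shows that the left-hand side equals $\sum_{x\in S_k}|\supp x|$. As in \cite{CHL2}, use the identity $(j-i)a_i(j)=(j-1)a_i(j-1)$. It shows that $\sum_{x\in S_k}(k-|\supp x|)$ equals $r\sigma_r$ for odd $t$ and $r\sigma_r+(r-1)\sigma_{r-1}$ for even $t$. Both are at most $rs_r$.
\end{proof}

\subsection{Cubature Formulas as Systems of Vectors}
The following lemma is standard.

\begin{lem}\label{lem:tight}
Every formula of degree $t$ has $|X|\ge|A^n(t)|$. If equality holds, all weights equal $1/|X|$.
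\end{lem}
\begin{proof}
Let $F=(\chi_v(\theta))_{\theta\in X,\,v\in A^n(t)}$ and $\Omega=\operatorname{diag}(\omega_\theta)$. Since $A^n(t)$ has diameter $t$, we have $F^*\Omega F=I$, which gives the bound. If $F$ is square, then $\Omega^{-1}=FF^*$, whose diagonal entries equal $|X|$.
\end{proof}

So $|X|^{-1/2}F$ is unitary for a tight formula. As $B^n(r)-B^n(r)=B^n(2r)$, tight formulas of degree $2r$ correspond exactly to spectra of $B^n(r)$.

Now fix a formula of degree $t$ with positive weights. For odd $t$, let $H=L^2(X,\omega)$. For even $t$, let $H=L^2(X\times\{\pm1\})$, where the second factor has the uniform probability measure, and set
\[
\chi_{(v,a)}(\theta,\eta)=\chi_v(\theta)\,\eta^{|v|+a}.
\]
In both cases we get unit vectors $\chi_w\in H$, indexed by $w\in G$, such that
\begin{equation}\label{eq:orth}
\chi_w\perp\chi_{w'}\qquad\text{whenever }0<|w-w'|\le2r+1.
\end{equation}
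Indeed, for even $t$, averaging over $\eta$ handles differences of odd weight. A nonzero difference of even weight at most $2r$ has a nonzero component in $\Z^n$, so the formula applies to it.

Define the \emph{excess}
\begin{equation}\label{eq:excess}
\Delta=\dim H-2|P|=2|P|\left(\frac{|X|}{|A^n(t)|}-1\right).
\end{equation}
The formula is tight exactly when $\Delta=0$.

\section{A Fisher Inequality for Projections}\label{sec:fisher}

Let $Y$ be the span of the orthonormal vectors $\chi_y$, $y\in S_r$. For $e\in\mathcal D$, let $Y_e$ be the span of those with $e\in V(y)$, and let $E_e$ be the orthogonal projection onto $Y_e$. For $u\in S_{r+2}$, let $\psi_u$ be the orthogonal projection of $\chi_u$ onto $Y$, and put $\Pi_u=\psi_u\psi_u^*$.

For directions $e,f$ with $f\ne-e$, define
\[
U(e,f)=\{e+f-y:\ y\in S_r,\ e,f\in V(y)\}\subseteq S_{r+2}.
\]
If $f\ne e$, this is the set of $u\in S_{r+2}$ whose support contains $e$ and $f$. If $f=e$, so that $e\ne*$, it is the set of $u\in S_{r+2}$ whose coordinate in direction $e$ is at least $2$.

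The next lemma replaces the statement that two points lie in exactly one block.

\begin{lem}\label{lem:pair}
If $u\in S_{r+2}$ and $e\in\supp u$, then $\psi_u\in Y_e$. For $f\ne-e$,
\[
\sum_{u\in U(e,f)}\Pi_u=E_eE_f-R_{ef},
\]
where $R_{ef}$ is supported on $Y_e\cap Y_f$ and satisfies $0\le R_{ef}\le I$ and $\tr R_{ef}\le\Delta$.
\end{lem}
\begin{proof}
By \eqref{eq:orth}, the $2|P|$ vectors indexed by $P\cup(P+e)$ are orthonormal. Let $L_e$ be their orthogonal complement, which has dimension $\Delta$.

Let $u\in S_{r+2}$, $e\in\supp u$ and $w\in P$. The weight of $u-e-w$ is odd and at most $2r+1$, so $\chi_u\perp\chi_{w+e}$. If $|w|\le r-2$ or $e\in\supp w$, then $0<|u-w|\le2r$, so $\chi_u\perp\chi_w$. Hence $\chi_u\in Y_e\oplus L_e$ and $\psi_u\in Y_e$.

Applying this to both $e$ and $f$ shows that the vectors $\chi_u$ with $u\in U(e,f)$ lie in $(Y_e\cap Y_f)\oplus L_e$. They are orthonormal, because $U(e,f)$ has diameter at most $2r$. Their number is $\dim(Y_e\cap Y_f)$. Their orthogonal complement in this space therefore has dimension $\Delta$. Take $R_{ef}$ to be the compression to $Y$ of the projection onto that complement.
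\end{proof}

The number of blocks through a point is replaced by the operator
\[
Z_e=\sum_{u\in S_{r+2}:\ e\in\supp u}\Pi_u
\]
on $Y_e$. We bound it below by operators that are diagonal in the basis $(\chi_y)$. For $e\in V(y)$, define
\[
z^{\mathrm a}_e(y)=\frac{|V(y)\setminus\{-e\}|}{k},\qquad
z^{\mathrm b}_e(y)=
\begin{cases}(n+m-1)/n,&e\text{ paired},\\(n+m)/n,&e\text{ unpaired}.\end{cases}
\]

\begin{lem}\label{lem:diag}
\begin{enumerate}
\item[(a)] $Z_e\ge\operatorname{diag}(z^{\mathrm a}_e(y))-\frac1k\sum_{f\ne-e}R_{ef}$.
\item[(b)] If $\Delta=0$, then $Z_e\ge\operatorname{diag}(z^{\mathrm b}_e(y))$.
\end{enumerate}
\end{lem}
\begin{proof}
Summing Lemma~\ref{lem:pair} over all $f\ne-e$ gives
\begin{equation}\label{eq:sum}
\sum_{u:\ e\in\supp u}c_e(u)\Pi_u=\operatorname{diag}\bigl(|V(y)\setminus\{-e\}|\bigr)-\sum_{f\ne-e}R_{ef}.
\end{equation}
Here $c_e(u)=|\supp u|$ if the coordinate of $u$ in direction $e$ is at least $2$, and $c_e(u)=|\supp u|-1$ otherwise. Since $|u|=k+1$, we always have $c_e(u)\le k$. This proves (a).

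Suppose that $\Delta=0$, so that every $R_{ef}$ vanishes. If $t$ is odd or $e=*$, then $c_e(u)\le n$, and (b) follows from \eqref{eq:sum}. Otherwise $c_e(u)\le n$ for $u\notin U(e,*)$, and $c_e(u)\le n+1$ for $u\in U(e,*)$. The left-hand side of \eqref{eq:sum} is then at most $nZ_e+E_eE_*$. Since $E_eE_*=\operatorname{diag}(h(y))$ on $Y_e$, this gives (b).
\end{proof}

Choose one of the two systems $z=z^{\mathrm a}$ and $z=z^{\mathrm b}$, using the same choice for every $y$. Let $K_y$ be the symmetric matrix indexed by $V(y)$ with entries
\[
K_y(e,f)=
\begin{cases}z_e(y),&f=e,\\0,&f=-e\ne e,\\1,&\text{otherwise}.\end{cases}
\]
Write $\iota(y)$ for the number of its positive eigenvalues.

Define the incidence map
\[
\Gamma:\C^{S_{r+2}}\longrightarrow\bigoplus_{e\in\mathcal D}Y_e
\]
as follows. The image of the basis vector $u$ has component $\psi_u$ in $Y_e$ if $e\in\supp u$, and $0$ otherwise. The target has an orthonormal basis indexed by the pairs $(y,e)$ with $e\in V(y)$, so we identify it with $\bigoplus_y\C^{V(y)}$.

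Let $R'$ be the block matrix with $(e,f)$ block $R_{ef}$ for $f\ne\pm e$, and zero blocks elsewhere. Let $R''$ be block diagonal, with $(e,e)$ block $\frac1k\sum_{f\ne-e}R_{ef}$.

\begin{pro}\label{pro:fisher}
With $z=z^{\mathrm a}$,
\begin{equation}\label{eq:gram}
\Gamma\Gamma^*\ge\bigoplus_{y\in S_r}K_y-R'-R''.
\end{equation}
If the formula is tight, then for either choice of $z$,
\begin{equation}\label{eq:fisher}
s_{r+2}\ge\sum_{y\in S_r}\iota(y).
\end{equation}
\end{pro}
\begin{proof}
The $(e,e)$ block of $\Gamma\Gamma^*$ is $Z_e$. For $e\ne*$, the $(e,-e)$ block is zero, because no support contains both directions. Every other block is $E_eE_f-R_{ef}$ by Lemma~\ref{lem:pair}. Thus \eqref{eq:gram} follows from Lemma~\ref{lem:diag}(a).

If $\Delta=0$, the same computation gives $\Gamma\Gamma^*\ge\bigoplus_yK_y$ for either choice of $z$. So $\Gamma\Gamma^*$ is positive definite on a subspace of dimension $\sum_y\iota(y)$. Its rank is at most $s_{r+2}$.
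\end{proof}

It remains to estimate $\iota(y)$. Write $z_e$ for $z_e(y)$, and let $\alpha>0$ be its common value on the paired directions.

\begin{lem}\label{lem:index}
Suppose that $m\ge1$ and that $z_e>1$ for every unpaired $e$.
\begin{enumerate}
\item[(a)] We have $\iota(y)\ge n+h$.
\item[(b)] If $\alpha>2$, then $\iota(y)=|V(y)|$.
\item[(c)] We have $\iota(y)\ge n+h+1$ provided that
\begin{equation}\label{eq:extra}
(2-\alpha)\Bigl(1+\sum_{e\text{ unpaired}}\frac1{z_e-1}\Bigr)<2m.
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
For a real vector $x$ and each of the $m$ indices $i$ with $y_i=0$, put $p_i=x_{\epsilon_i}+x_{-\epsilon_i}$ and $q_i=x_{\epsilon_i}-x_{-\epsilon_i}$. Then
\[
x^{\mathsf T}K_yx=\Bigl(\sum_ex_e\Bigr)^2+\sum_{e\text{ unpaired}}(z_e-1)x_e^2+\frac12\sum_i\bigl((\alpha-2)p_i^2+\alpha q_i^2\bigr).
\]
This gives (b). The form is positive definite on the subspace where every $p_i$ vanishes, which gives (a).

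For (c), we may assume $\alpha\le2$. Restrict to the subspace of dimension $n+h+1$ where all $p_i$ have a common value $\xi/m$. The terms in $p_i$ contribute $-(2-\alpha)\xi^2/(2m)$. Since $\xi=\sum_ex_e-\sum_{e\text{ unpaired}}x_e$, the Cauchy--Schwarz inequality gives
\[
\xi^2\le\Bigl(1+\sum_{e\text{ unpaired}}\frac1{z_e-1}\Bigr)
\Bigl(\Bigl(\sum_ex_e\Bigr)^2+\sum_{e\text{ unpaired}}(z_e-1)x_e^2\Bigr).
\]
By \eqref{eq:extra}, the form is positive definite on this subspace.
\end{proof}

\section{The Range $N>3k$}\label{sec:large}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Since $k+1\le N\le k^2-1$, we have $N(k^2+k-N)\ge(k+1)(k^2-1)$. Hence $\Psi\ge k-1>0$.

Let $W=\ker\Gamma^*$ and $d=\dim W$. By \eqref{eq:s},
\[
(k+1)s_{k+1}\le Ns_k+rs_r\qquad\text{and}\qquad ks_k\ge Ns_r.
\]
Counting dimensions and using Lemma~\ref{lem:count}, we obtain
\begin{equation}\label{eq:kernel}
d\ge ks_k-rs_r-s_{k+1}\ge\frac{(k^2+k-N)s_k-r(k+2)s_r}{k+1}\ge\frac{\Psi s_r}{k(k+1)}.
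\end{equation}

Take $z=z^{\mathrm a}$. Every $z_e(y)$ is at least $(N-k)/k$. The matrix $K_y$ is the all-ones matrix, plus $\operatorname{diag}(z_e(y)-1)$, minus the adjacency matrix of a matching. Therefore $K_y\ge\frac{N-3k}{k}I$.

By Lemma~\ref{lem:pair}, the Hilbert--Schmidt norm of $R'$ is at most $N\sqrt\Delta$. Also $R''\ge0$ and $\tr R''\le N^2\Delta/k$. Compressing \eqref{eq:gram} to $W$ and taking traces gives
\[
\frac{N-3k}{k}\,d\le N\sqrt{d\Delta}+\frac{N^2\Delta}{k}.
\]
Write $\Delta=d\xi^2/k^2$ with $\xi\ge0$. Since $N<k^2$, the last inequality implies $1-3k/N\le\xi+\xi^2$. Hence $\xi\ge(1-3k/N)/2$, that is,
\begin{equation}\label{eq:Delta}
\Delta\ge\frac{(N-3k)^2}{4N^2k^2}\,d.
\end{equation}

Finally, \eqref{eq:s} and $N>3k$ give $s_j\ge3s_{j-1}$ for $1\le j\le r$. So $|P|\le\frac98s_r$, and \eqref{eq:excess} yields
\[
\frac{|X|}{|A^n(t)|}-1\ge\frac{4\Delta}{9s_r}.
\]
The theorem now follows from \eqref{eq:kernel} and \eqref{eq:Delta}.
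\end{proof}

\section{The Range $N\le3k$}\label{sec:small}

In this range $K_y$ can have negative eigenvalues. We first use only Lemma~\ref{lem:index}(a), which leaves seven pairs $(n,t)$. We then exclude these with parts (b) and (c).

\subsection{The Basic Count}
Take $z=z^{\mathrm b}$. If $m\ge1$, then $\iota(y)\ge n+h$. If $m=0$, then $K_y$ is the all-ones matrix and $\iota(y)=1$. Put
\[
D_j=n\sigma_j-(n-1)a_n(j)-\sigma_{j+2}.
\]
For a tight formula, \eqref{eq:fisher} implies
\begin{align}
D_r&\le0&&\text{if $t$ is odd},\label{eq:odd}\\
D_r+D_{r-1}+\sigma_r-a_n(r)&\le0&&\text{if $t$ is even}.\label{eq:even}
\end{align}

Define $r_0(n)=4$ for $3\le n\le6$, $r_0(7)=5$, and $r_0(n)=\lceil2n/3\rceil-1$ for $n\ge8$. The sphere sizes needed below, computed from \eqref{eq:sigma}, are listed in Table~\ref{tab:sigma}.

\begin{table}[ht]
\centering
\caption{Sizes of Lee Spheres}\label{tab:sigma}
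\begin{tabular}{c|rrrrrr}
\hline
$n$&$\sigma_2$&$\sigma_3$&$\sigma_4$&$\sigma_5$&$\sigma_6$&$\sigma_7$\\\hline
3&18&38&66&102&146&198\\
4&32&88&192&360&608&952\\
5&50&170&450&1002&1970&3530\\
6&72&292&912&2364&5336&10836\\
7&98&462&1666&4942&12642&28814\\
8&128&688&2816&9424&27008&68464\\\hline
\end{tabular}
\end{table}

\begin{lem}\label{lem:D}
We have $D_j>0$ for every $j\ge r_0(n)$.
\end{lem}
\begin{proof}
We first show that $D_j>0$ implies $D_{j+1}>0$. Two applications of Pascal's rule give $\sigma_{j+2}=\sum_ia_i(j)\beta_i$, where
\[
\beta_i=1+\frac{4(n-i)}{i+1}+\frac{4(n-i)(n-i-1)}{(i+1)(i+2)}.
\]
Since $\beta_n=1$, it follows that
\[
D_j=\sum_{i=1}^{n-1}a_i(j)(n-\beta_i).
\]
The factor $n-\beta_i$ increases with $i$. Suppose that $D_j>0$, and let $i_0\le j$ be the first index at which this factor is positive. For $i\le j$, the ratio $a_i(j+1)/a_i(j)=j/(j-i+1)$ also increases with $i$. A new term with $i=j+1$, if present, is positive. Hence
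\[
D_{j+1}\ge\frac{j}{j-i_0+1}D_j>0.
\]

It remains to treat $j=r_0(n)$. For $n=3$ and $n=4$, we have $D_4=4$ and $D_4=112$, respectively. For $n\ge5$, we have $j<n$, so $a_n(j)=0$. By \eqref{eq:sigma}, $2n\sigma_{j-1}\le j\sigma_j$. Two more applications of \eqref{eq:sigma} give
\[
\frac{\sigma_{j+2}}{\sigma_j}\le\frac{4n^2+2j^2}{(j+1)(j+2)}.
\]
For $n=5,\dots,10$, the right-hand side equals
\[
\frac{132}{30},\quad\frac{176}{30},\quad\frac{246}{42},\quad\frac{306}{42},\quad\frac{374}{42},\quad\frac{472}{56},
\]
respectively, and each value is less than $n$. For $n\ge11$, it is less than $9+2\le n$, because $2n\le3(j+1)$. Thus $D_j>0$.
\end{proof}

\begin{pro}\label{pro:seven}
If a tight formula exists with $n\ge3$, $t\ge6$ and $N\le3k$, then
\[
(n,t)\in\{(3,7),(4,7),(5,7),(6,7),(7,9),(5,6),(7,8)\}.
\]
\end{pro}
\begin{proof}
Suppose that $t$ is odd, so that $2n\le3r+3$. By \eqref{eq:odd} and Lemma~\ref{lem:D}, we have $r<r_0(n)$. This leaves the first five pairs.

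Suppose that $t$ is even, so that $2n\le3r+2$. By \eqref{eq:even} and Lemma~\ref{lem:D}, we have $r\le r_0(n)$.

If $n\ge9$, these conditions force $r=r_0(n)<n$. Then $a_n(r)=a_n(r-1)=0$ and $D_r>0$. Moreover, \eqref{eq:sigma} gives $\sigma_r\le4\sigma_{r-1}$, and hence
\[
\sigma_{r+1}\le3\sigma_r+\sigma_{r-1}\le\sigma_r+n\sigma_{r-1}.
\]
So $D_{r-1}+\sigma_r\ge0$, which contradicts \eqref{eq:even}.

If $n\le8$, there are ten possible pairs $(n,r)$. Apart from $(5,3)$ and $(7,4)$, the left-hand side of \eqref{eq:even} has the following positive values:
\[
\begin{array}{c|cccccccc}
(n,r)&(3,3)&(3,4)&(4,3)&(4,4)&(5,4)&(6,4)&(7,5)&(8,5)\\\hline
\text{value}&14&42&16&280&578&436&9742&11872
\end{array}
\]
This leaves $(n,t)=(5,6)$ and $(7,8)$.
\end{proof}

\subsection{The Seven Remaining Pairs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that a tight formula exists with $N<k^2$. Its weights are positive by Lemma~\ref{lem:tight}, so Theorem~\ref{thm:gap} gives $N\le3k$. We show that each pair in Proposition~\ref{pro:seven} violates \eqref{eq:fisher}. We use Lemma~\ref{lem:index}, with $z=z^{\mathrm b}$ for the first pair and $z=z^{\mathrm a}$ for the others.

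\begin{itemize}
\item $(n,t)=(3,7)$. There are $8$, $24$ and $6$ words with $m=0,1,2$, respectively. For $m=2$, the left-hand side of \eqref{eq:extra} is $5/3$. Hence
\[
\textstyle\sum\iota\ge8+3\cdot24+4\cdot6=104>102.
\]

\item $(n,t)=(4,7)$. There are $32$, $48$ and $8$ words with $m=1,2,3$, respectively. The left-hand side of \eqref{eq:extra} is $15/4$ for $m=2$ and $7/6$ for $m=3$. Hence
\[
\textstyle\sum\iota\ge4\cdot32+5\cdot56=408>360.
\]

\item $(n,t)=(5,7)$. Here $m\ge2$ and $\alpha\ge3/2$. There are at most three unpaired directions, each with $z_e\ge7/4$. So \eqref{eq:extra} always holds, and
\[
\textstyle\sum\iota\ge6\cdot170=1020>1002.
\]

\item $(n,t)=(6,7)$. The $160$ words with $m=3$ have $\alpha=2$. The $120$ words with $m=4$ and the $12$ words with $m=5$ have $\alpha>2$. Hence
\[
\textstyle\sum\iota\ge7\cdot160+10\cdot120+11\cdot12=2452>2364.
\]

\item $(n,t)=(7,9)$. Here $m\ge3$ and $\alpha\ge9/5$. There are at most four unpaired directions, each with $z_e\ge2$. So \eqref{eq:extra} always holds, and
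\[
\textstyle\sum\iota\ge8\cdot1666=13328>12642.
\]

\item $(n,t)=(5,6)$. Here $m\ge2$, every $z_e$ is at least $7/4$, and there are at most four unpaired directions. So \eqref{eq:extra} always holds, and
\[
\textstyle\sum\iota\ge7\cdot170+6\cdot50=1490>1452.
\]

\item $(n,t)=(7,8)$. Here $m\ge3$ and every $z_e$ is at least $2$. So \eqref{eq:extra} always holds, and
\[
\textstyle\sum\iota\ge9\cdot1666+8\cdot462=18690>17584.
\]
\end{itemize}
In each case the last number is $s_{r+2}$, which completes the proof.
\end{proof}

\section{Concluding Remarks}
Two parts of Question~\ref{q} seem to need further ideas.
\begin{enumerate}
\item[(a)] In large dimensions, the proof of Theorem~\ref{thm:CHL} uses the fact that the number of tiles near a point is an integer. For a spectrum this number becomes an operator, and we know no substitute for its integrality. Can $B^n(r)$ be spectral for some $r\ge3$ and $n\ge r(r+2)/2$? By Theorem~\ref{thm:CHL}, such a ball would be a spectral set that does not tile.
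\item[(b)] The degrees $4$ and $5$ contain the exceptional examples $(n,t)=(3,5)$ and $(11,5)$. In dimension three, Theorem~\ref{thm:main} and the known constructions decide every degree except $4$. Does the $25$-point ball $B^3(2)$ have a spectrum?
\end{enumerate}

\end{document}
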